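# Few-distance sets and the degree of a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subset of $\mathbb R^d$ with at most $s$ distances has at most $\binom{d+s}{s}$ points. We prove this theorem of Bannai, Bannai and Stanton by comparing degrees in one polynomial identity. The Lagrange polynomials of the set have degree at most $s$ because the sum of their squares has degree at most $2s$.

## 1. Introduction

**Theorem 1.** *Let $A\subset\mathbb R^d$ be a finite set whose distinct points determine at most $s$ distances. Then for each $a\in A$ there is a polynomial $\ell_a$ of degree at most $s$ that equals $1$ at $a$ and $0$ on the rest of $A$. Consequently*
$$|A|\le\binom{d+s}{s}.$$

Throughout, $D$ is the set of these distances and
$$P(x,y)=\prod_{\delta\in D}\Bigl(1-\frac{\|x-y\|^2}{\delta^2}\Bigr).$$
Thus $\deg P\le 2s$, and for $a,b\in A$ the value $P(a,b)$ is $1$ if $a=b$ and $0$ otherwise.

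**Previous results.** The polynomials $P(\cdot,a)$, $a\in A$, are linearly independent, but their degree can be $2s$. Larman, Rogers and Seidel [7] used them for $s=2$, and Bannai and Bannai [1] obtained $|A|\le\binom{d+s}{s}+\binom{d+s-1}{s-1}$ in general. The bound $\binom{d+s}{s}$ is due to Bannai, Bannai and Stanton [2] and, independently, to Blokhuis [3]. They adjoin further polynomials and prove that the enlarged family is still independent.

The simplest earlier proof that I know is that of Petrov and Pohoata [9]. It has three steps.

1. Pass to the space $\Omega$ of functions on $A$ orthogonal to all polynomials of degree at most $s$.
2. Show that the bilinear form with matrix $(P(a,b))$ vanishes on $\Omega$. This uses the Croot–Lev–Pach splitting [5] of monomials into those of low degree in $x$ and those of low degree in $y$.
3. Bound the positive index of this form using Sylvester's law of inertia.

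The interpolation statement in Theorem 1 is implicit in [9]. Hegedüs and Rónyai [6] state it in terms of standard monomials and deduce it from the inertia theorem of [9].

**What is new.** The contribution is the proof in Section 2. It shows that the original polynomials $P(\cdot,a)$ already suffice: once the monomials that are redundant on $A$ are eliminated, their degree drops to at most $s$. It uses none of the three steps above and adjoins no further polynomials. It needs only two standard facts:

- a basis can be chosen greedily from a spanning list;
- the leading terms of squares of real polynomials cannot cancel.

The greedy choice of monomials is a familiar device in interpolation [8]. Identity (2) and its use for this problem are, to my knowledge, new.

The proof in [9] is already short, and its third step can be abbreviated when only Theorem 1 is wanted. The gain here is therefore mainly in the ideas required and in directness. The theorem becomes a plain argument with one polynomial per point, and the proof constructs those polynomials.

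Section 2 is complete in itself. Section 3 gives a second one-paragraph proof, and Section 4 recovers the general rank and inertia theorem of [9].

## 2. Proof of Theorem 1

List the monomials in $x_1,\dots,x_d$ in order of nondecreasing degree. Keep those that are not, as functions on $A$, linear combinations of earlier ones. The kept monomials are independent on $A$, and every other monomial agrees on $A$ with a combination of earlier kept ones. So every polynomial $u$ agrees on $A$ with a unique combination $\bar u$ of kept monomials, and $\deg\bar u\le\deg u$.

Put $\ell_a=\overline{P(\cdot,a)}$. This polynomial is $1$ at $a$ and $0$ on the rest of $A$, so uniqueness gives
$$\bar u=\sum_{a\in A}u(a)\,\ell_a\qquad\text{for every polynomial }u.\tag{1}$$

Expand $P(x,y)=\sum c_{uv}\,u(x)v(y)$, where $u,v$ run over monomials with $\deg u+\deg v\le 2s$. By (1), we have the following identity in $\mathbb R[x_1,\dots,x_d]$:
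$$\sum_{a\in A}\ell_a^{\,2}\;=\;\sum_{a,b\in A}P(a,b)\,\ell_a\ell_b\;=\;\sum_{u,v}c_{uv}\,\bar u\,\bar v.\tag{2}$$

The right side has degree at most $2s$. The left side has degree $2\max_a\deg\ell_a$, since its homogeneous part of that degree is a sum of squares of real polynomials, not all zero. Hence every $\ell_a$ has degree at most $s$.

Evaluation on $A$ shows that the $\ell_a$ are linearly independent. The polynomials of degree at most $s$ form a space of dimension $\binom{d+s}{s}$, so $|A|\le\binom{d+s}{s}$. $\blacksquare$

**Example.** For $A=\{0,1\}\subset\mathbb R$ we have $P=1-x^2+2xy-y^2$. The kept monomials are $1$ and $x$, and $\overline{x^2}=x$. Identity (2) reads $(1-x)^2+x^2=1-x+2x^2-x$.

## 3. A second proof of the bound

Section 2 rests on the fact that squaring doubles the degree. If only the bound on $|A|$ is wanted, one can double an order of vanishing instead.

Suppose that $|A|>\binom{d+s}{s}$. Having more unknowns than equations, we can choose real numbers $c_a$, not all zero, so that the Taylor series of $F(x)=\sum_{a\in A}c_ae^{a\cdot x}$ at $0$ has no terms of degree at most $s$. Then
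$$G(x)=F(x)F(-x)=\sum_{a,b\in A}c_ac_b\,e^{(a-b)\cdot x}$$
has no terms of degree at most $2s+1$. The Laplacian satisfies $\Delta e^{v\cdot x}=\|v\|^2e^{v\cdot x}$, so
$$\prod_{\delta\in D}\bigl(1-\delta^{-2}\Delta\bigr)\,G=\sum_{a\in A}c_a^2>0.$$
But this operator differentiates at most $2s$ times, so the left side vanishes at $0$, a contradiction. $\blacksquare$

This proof is shorter than the first, but it is indirect and closer to [9]. The vector $(c_a)$ lies in $\Omega$, and the addition of orders of vanishing does the work of the Croot–Lev–Pach splitting. The link between interpolation on $A$ and Taylor series of exponential sums with frequencies in $A$ is the basis of the work of de Boor and Ron [4].

## 4. The rank and inertia theorem

Petrov and Pohoata deduce Theorem 1 from the following general statement. We did not need it, but the computation in (2) proves it too.

**Theorem 2** ([9, Theorem 1.2]). *Let $\mathbb F$ be a field, let $A\subset\mathbb F^d$ be finite, and let $p(x,y)$ be a polynomial over $\mathbb F$ in $2d$ variables of degree at most $2s+1$. Put $M=(p(a,b))_{a,b\in A}$. Let $h$ be the dimension of the space of functions on $A$ given by polynomials of degree at most $s$. Then $\operatorname{rank}M\le 2h$. If $\mathbb F=\mathbb R$, the positive and negative inertia indices of the quadratic form $f\mapsto f^{\mathsf T}Mf$ are each at most $h$.*

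*Proof.* Define the kept monomials and the map $u\mapsto\bar u$ as in Section 2. For each $a\in A$, a suitable product of affine functions is $1$ at $a$ and $0$ on the rest of $A$. Let $\ell_a$ be its image under this map. Then (1) holds, so the $\ell_a$ are a basis of the span of the kept monomials $m_1,\dots,m_{|A|}$. Write $\ell_a=\sum_iT_{ai}m_i$ with $T$ invertible, and put $C=T^{\mathsf T}MT$.

Expanding $p=\sum c_{uv}u(x)v(y)$ and using (1), we get
$$\sum_{i,j}C_{ij}\,m_i(x)m_j(y)=\sum_{a,b}p(a,b)\,\ell_a(x)\ell_b(y)=\sum_{u,v}c_{uv}\,\bar u(x)\bar v(y).$$
The right side has degree at most $2s+1$. The kept monomials of degree at most $s$ are exactly $m_1,\dots,m_h$. Hence $C_{ij}=0$ whenever $i,j>h$.

We finish as in [9]. The nonzero entries of $C$ are covered by $h$ rows and $h$ columns, so $\operatorname{rank}M=\operatorname{rank}C\le2h$. Over $\mathbb R$, the quadratic form vanishes on a subspace of codimension $h$. Any subspace on which the form is definite meets that subspace only in $0$, and so has dimension at most $h$. $\blacksquare$

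## 5. Remarks

**Other geometries.** Section 2 applies to any real polynomial $P$ of degree at most $2s+1$ that is positive on the diagonal of $A\times A$ and zero on the rest of $A\times A$. Take $\ell_a=\overline{P(\cdot,a)}/P(a,a)$. The left side of (2) becomes $\sum_aP(a,a)\ell_a^2$, and again the leading terms cannot cancel.

For example, the hyperbolic distance $\rho$ in the half-space $x_d>0$ satisfies $\cosh\rho(x,y)=1+\|x-y\|^2/(2x_dy_d)$. If $D$ is the set of hyperbolic distances in $A$, the polynomial
$$\prod_{\delta\in D}\bigl(2(\cosh\delta-1)\,x_dy_d-\|x-y\|^2\bigr)$$
has the required properties. This gives the known bound $\binom{d+s}{s}$ in hyperbolic $d$-space [3].

**Where the real numbers enter.** In Section 2 they are used only to prevent cancellation in $\sum_a\ell_a^2$. Some such input is necessary, since Solymosi and Yip [10] show that the bound fails over finite fields. One of their examples is the line $\mathbb F_5$, which has five points and two nonzero squared distances. There $\ell_a=1-(x-a)^4$, and the leading terms of the five squares do cancel.
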